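\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{Transchromatic Characters without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stapleton's theorem on transchromatic
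character maps for Morava $E$-theory. The $p$-divisible group is split by
counting cosets of an open subgroup, so its \'etale quotient is never
constructed. Complex oriented descent is replaced by a diagram chase that needs
only the injectivity of pullback to a projective bundle.
\end{abstract}

\maketitle

\section{Introduction}

Hopkins, Kuhn, and Ravenel \cite{hkr} showed that, after a flat extension of
scalars, the height $n$ Morava $E$-theory of a Borel construction $EG\times_G X$
can be read off from the rational cohomology of fixed point spaces. Stapleton
\cite{tgcm} showed that rational cohomology can be replaced by a theory of any
height $t<n$. His theorem has since been applied to the $E$-theory of symmetric
groups \cite{SS} and of centralizers \cite{BS}. The purpose of this paper is to
give a short proof of it.

Cyclic groups explain the shape of the statement. Fix a prime $p$ and integers
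$0\le t<n$, and put $r=n-t$. Let $E=E_n$ be the Morava $E$-theory of a height $n$
formal group over a perfect field $\kappa$ of characteristic $p$, and let
$L=L_{K(t)}E$. Write $\mu_m\subset S^1$ for the cyclic group of order $m$. There
are two $p$-divisible groups over $L^0$, given by
\[
\G[p^k]=\Spec\big(L^0\otimes_{E^0}E^0(B\mu_{p^k})\big)
\quad\text{and}\quad
\G_0[p^k]=\Spec L^0(B\mu_{p^k}).
\]
The first is pulled back from the formal group of $E$ and has height $n$. The
second belongs to the formal group of $L$ and has height $t$. Comparing ranks, it
takes $p^{kr}$ copies of $B\mu_{p^k}$ in $L$-theory to account for one copy in
$E$-theory. For a finite group $G$ and a finite $G$-CW complex $X$, the extra
copies are supplied by the $G$-space
\[
\Fix(X)=\coprod_{\alpha\in\hom(\Z_p^r,G)}X^{\im\alpha},
\qquad g\cdot(\alpha,y)=(g\alpha g^{-1},gy).
\]

\begin{mainthm}[Stapleton]
There is an $L^0$-algebra $C_t$ with the following properties.
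\begin{enumerate}
\item Over $C_t$ the natural map $\G_0\to\G$ extends to an isomorphism
$\G_0\oplus(\Q_p/\Z_p)^{n-t}\cong\G$, and $C_t$ is the initial $L^0$-algebra
equipped with such an extension.
\item The ring $C_t$ is faithfully flat over $L^0$. It is nonzero and flat over
$E^0$, and $C_t^*(-)=C_t\otimes_{L^0}L^*(-)$ is a cohomology theory of height
$t$.
\item For every finite group $G$ there is a map of equivariant cohomology
theories on finite $G$-CW complexes
\[
\Phi_G\colon E^*(EG\times_G X)\longrightarrow C_t^*(EG\times_G\Fix(X))
\]
that induces an isomorphism
\[
C_t\otimes_{E^0}E^*(EG\times_G X)\overset{\cong}{\longrightarrow}
C_t^*(EG\times_G\Fix(X)).
\]
\item For $t=0$, $\Phi_G$ is the character map of Hopkins, Kuhn, and Ravenel.
\end{enumerate}
\end{mainthm}

The proof in \cite{tgcm} has two substantial steps. To obtain $C_t$, it forms the
quotient $\G/\G_0$, finds a coordinate on it by a norm construction, proves that
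it is \'etale, and inverts a Vandermonde determinant. To pass from abelian groups
to all groups, it resolves $X$ by its products with the powers of a flag
manifold, applies faithfully flat descent, and compares Bousfield--Kan spectral
sequences. This second step adapts the complex oriented descent of \cite{hkr}.
Lurie \cite{Lurie} later derived the character isomorphism, and extended it to
$\pi$-finite spaces, within his theory of tempered cohomology. An approach to
character theory through global homotopy theory and abelian descent is presented
in \cite{Raksit}.

We replace both steps. For the first, it is enough to know that $\G_0[p^k]$ is
open and closed in $\G[p^k]$, since then any $p^{kr}$ disjoint cosets fill
$\G[p^k]$ (Lemma \ref{cosets}). For the second, we induct on the order of $G$. A
nonabelian group acts without fixed points on some projective space $\PP(V)$, and
in both theories the cohomology of $X$ injects into that of $X\times\PP(V)$. This
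shows that the comparison map is injective for every $X$. Injectivity for the
mapping cone of $X\times\PP(V)\to X$ then gives surjectivity for $X$ (Lemma
\ref{chase}). The argument stays among finite $G$-CW complexes, so there is no
question of convergence or of commuting $C_t\otimes-$ with a limit.

Several ingredients are inherited. The ring $C_t$ and the map $\Phi_G$ are
Stapleton's, and we describe the map by evaluation, as he does in \cite{intro}.
The fact that $\G_0[p^k]$ is open and closed appears in \cite{tgcm} with a
different proof. The reduction from abelian stabilizers to cyclic groups, and the
use of algebraically closed fields to see that $C_t\neq0$, follow
\cite{hkr,tgcm}. Faithful flatness over $L^0$ was proved in
\cite[Proposition 5.3]{BS}. Shrinking stabilizers by the splitting principle is a
device of Quillen's \cite{Quillen}. The diagram chase is a form of dimension
shifting, and a similar one occurs in the proof of the Conner--Floyd isomorphism
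\cite{CF}. No result of \cite{tgcm} is assumed. The standard facts that we use
are stated where they are needed.

\section{The Geometry}\label{geometry}

We first show that $\G_0$ is open and closed in $\G$. We then construct $C_t$ and
prove parts (1) and (2) of the theorem.

\subsection{The Open Subgroup}

The spectrum $E$ is an even periodic homotopy commutative ring spectrum with
$E^0=W(\kappa)\powser{u_1,\ldots,u_{n-1}}$. Put $u_0=p$ and
$I_h=(u_0,\ldots,u_{h-1})$, so that $I_0=0$. The $u_i$ and a coordinate
$x\in E^0(BS^1)$ can be chosen so that
\[
[p](x)\equiv u_hx^{p^h}\mod (I_h,x^{p^h+1})\qquad(0\le h\le n),
\]
where $u_n$ is a unit \cite{Rezk}. The localization $E\to L$ is a map of even
periodic ring spectra, and $L^0=(u_t^{-1}E^0)^\wedge_{I_t}$
\cite[Theorem 1.5.4]{Hovey}. In particular $L^0$ is Noetherian, $I_t$-adically
complete, and flat over $E^0$, and $L^0/I_t\ne0$.

We use the Weierstrass preparation theorem in the following form
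\cite[Section 5]{hkr}. Let $R$ be an $I$-adically complete ring, and let
$s\in R\powser{x}$ be congruent to a unit multiple of $x^d$ modulo $(I,x^{d+1})$.
Then $s$ is not a zero divisor, $s$ is a unit multiple of a monic polynomial $f$
of degree $d$ with $f\equiv x^d \bmod I$, and
$R[x]/(f)\to R\powser{x}/(s)$ is an isomorphism. It has a well-known consequence.

\begin{lemma}\label{cyclic}
Let $(F,h)$ be $(E,n)$ or $(L,t)$.
\begin{enumerate}
\item If $m=p^km'$ with $p\nmid m'$, then
$F^0(B\mu_m)=F^0\powser{x}/([m](x))=F^0[x]/(f)$. Here $f$ is a monic polynomial
of degree $p^{kh}$ that is a unit multiple of $[m](x)$, and
$f\equiv x^{p^{kh}} \bmod I_h$.
\item For a finite abelian group $A$ and any CW complex or CW pair $Y$, the
external product $F^0(BA)\otimes_{F^0}F^*(Y)\to F^*(BA\times Y)$ is an
isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_h$ and $m'$ are units of $F^0$, Weierstrass preparation applies to
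$[m](x)$ with $I=I_h$ and $d=p^{kh}$. This series is the Euler class of the
circle bundle $B\mu_m\to BS^1$. As it is not a zero divisor, the Gysin sequence
gives (1) and shows that $F^*(B\mu_m)$ is even. For cyclic $A$ the module
$F^0(BA)$ is thus finite free, so the map in (2) is a map of additive cohomology
theories in $Y$. It is an isomorphism on a point, and hence always. For general
$A$, apply this to one cyclic factor at a time.
\end{proof}

By the lemma, the functors
\[
S(A)=\Spec\big(L^0\otimes_{E^0}E^0(BA)\big)
\quad\text{and}\quad
S_0(A)=\Spec L^0(BA)
\]
from finite abelian groups to $L^0$-schemes preserve finite products. They are
therefore additive functors to commutative group schemes, and $E\to L$ induces a
natural homomorphism $S_0\to S$. The group schemes $\G[p^k]=S(\mu_{p^k})$ and
$\G_0[p^k]=S_0(\mu_{p^k})$ are finite free of degrees $p^{kn}$ and $p^{kt}$.
Multiplication by $p^j$ pulls $x$ back to $[p^j](x)$, so for $j\le k$ their
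$p^j$-torsion subgroups are $\G[p^j]$ and $\G_0[p^j]$.

\begin{prop}\label{open}
The homomorphism $\G_0[p^k]\to\G[p^k]$ is an open and closed immersion.
\end{prop}

\begin{proof}
Let $f\in E^0[x]$ be the polynomial of Lemma \ref{cyclic} for $F=E$ and $m=p^k$.
It is still a unit multiple of $[p^k](x)$ in $L^0\powser{x}$, so on functions our
map is
\[
L^0[x]/(f)\longrightarrow L^0\powser{x}/(f).
\]
This is the $x$-adic completion of a Noetherian ring, so it is flat. It is
surjective by Lemma \ref{cyclic} for $F=L$. Its kernel $J$ therefore satisfies
$J=J^2$. Being finitely generated, $J$ is generated by an idempotent.
\end{proof}

\subsection{Splitting by Cosets}

For $k\ge1$ let $\Lk=(\Z/p^k)^r$ and $\Lk^*=\hom(\Lk,\mu_{p^k})$. The quotient
maps $\rho\colon\Lambda_{k+1}\to\Lk$ give inclusions
$\Lk^*\subset\Lambda_{k+1}^*$ with union $(\Q_p/\Z_p)^r$. For an $L^0$-algebra
$R$, a point $\phi\in S(\Lk)(R)$ determines a homomorphism
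\[
\Lk^*\longrightarrow\G[p^k](R),\qquad a\longmapsto\phi(a):=S(a)(\phi).
\]
Since $S$ preserves products, this identifies $S(\Lk)(R)$ with
$\hom(\Lk^*,\G[p^k](R))$. The map $S(\rho)$ becomes restriction of homomorphisms.
Call $\phi$ a \emph{splitting} if the homomorphism of group schemes over $R$
\[
\sigma_\phi\colon\G_0[p^k]\times\Lk^*\longrightarrow\G[p^k],
\qquad(z,a)\longmapsto z+\phi(a)
\]
is an isomorphism.

\begin{lemma}\label{cosets}
A homomorphism $\phi$ is a splitting if and only if, for every $a\ne0$, the map
$\phi(a)\colon\Spec R\to\G[p^k]$ lands in the complement of $\G_0[p^k]$.
\end{lemma}

\begin{proof}
Work over $R$. The map $\sigma_\phi$ takes $\G_0[p^k]\times\{a\}$ isomorphically
to the coset $\G_0[p^k]+\phi(a)$, which is open and closed by Proposition
\ref{open}. Checking on points with values in fields, the cosets of $\phi(a)$ and
$\phi(b)$ meet exactly when $\phi(a-b)$ meets $\G_0[p^k]$. So the condition says
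that the $p^{kr}$ cosets are pairwise disjoint, which is certainly necessary. If
it holds, their union has degree $p^{kr}p^{kt}=p^{kn}$ over $R$. The complement
of the union is then finite locally free of degree zero, and so is empty.
\end{proof}

It follows that splittings are represented by the open and closed subscheme
\[
\Spec C_t^k=\bigcap_{0\ne a\in\Lk^*}
S(a)^{-1}\big(\G[p^k]\smallsetminus\G_0[p^k]\big)\ \subset\ S(\Lk).
\]
The criterion also shows that a splitting on $\Lambda_{k+1}^*$ restricts to one
on $\Lk^*$. Thus $\rho$ induces maps $C_t^k\to C_t^{k+1}$, and we define
\[
C_t=\colim_k C_t^k.
\]
This ring comes with $E^0$-algebra maps $i_k\colon E^0(B\Lk)\to C_t$ satisfying
$i_{k+1}\rho^*=i_k$. An $L^0$-algebra map $C_t\to R$ is a compatible sequence of
splittings over $R$. That is the same as an isomorphism
$\G_0\oplus(\Q_p/\Z_p)^r\cong\G$ over $R$ extending $\G_0\to\G$, which proves
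part (1) of the theorem.

\begin{prop}\label{flat}
The $L^0$-algebra $C_t$ is faithfully flat.
\end{prop}

\begin{proof}
Each $C_t^k$ is a direct factor of a finite free $L^0$-algebra, so $C_t$ is flat.
Let $K$ be an algebraic closure of the residue field at a maximal ideal of $L^0$.
We must show that $K\otimes_{L^0}C_t\ne0$. A sequential colimit of nonzero rings
is nonzero, so it suffices to find a splitting over $K$ for each $k$.

Since $L^0$ is $I_t$-adically complete, $I_t$ maps to zero in $K$. Over $K$ the
open subgroup $\G_0[p^k]$ is therefore the one-point scheme
$\Spec K[x]/(x^{p^{kt}})$. By translation, every point of $\G[p^k]$ over $K$ has
multiplicity $p^{kt}$. Hence $\G[p^k](K)$ has order $p^{kr}$ for every $k$. Its
$p$-torsion subgroup $\G[p](K)$ has order $p^r$, so it is a sum of $r$ cyclic
groups. Each has order at most $p^k$, and so exactly $p^k$. Any isomorphism
$\Lk^*\cong\G[p^k](K)$ is a splitting by Lemma \ref{cosets}, because
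$\G_0[p^k](K)=0$.
\end{proof}

Consequently $C_t$ is nonzero and flat over $E^0$, and
$C_t\otimes_{L^0}L^*(-)$ is a cohomology theory (as in \cite{tgcm}, we do not
require the axiom on infinite wedges). It has height $t$, since $u_t$ is a unit
in $C_t$ and $C_t/I_tC_t\ne0$. This proves part (2).

\section{The Character Map}

We construct $\Phi_G$ from a map of spaces and the ring maps $i_k$, compute it
for abelian groups, and then prove parts (3) and (4) of the theorem. Throughout,
$G$ is a finite group and $X$ is a finite $G$-CW complex.

\subsection{The Topological Part}

For a $G$-space $Y$, let $Y\mmod G$ be the topological groupoid with objects the
points of $Y$ and morphisms $g\colon y\to gy$. Its classifying space $Y_{hG}$ is
our model for $EG\times_GY$.

Choose $k\ge1$ such that every homomorphism $\Z_p^r\to G$ factors through $\Lk$.
Define a functor
\[
(*\mmod\Lk)\times(\Fix(X)\mmod G)\longrightarrow X\mmod G
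\]
by $(\alpha,y)\mapsto y$ on objects and by
\[
\big(l,\ g\colon(\alpha,y)\to(g\alpha g^{-1},gy)\big)\longmapsto
\big(g\alpha(l)\colon y\to gy\big)
\]
on morphisms. It respects composition because
$g'\,(g\alpha(l')g^{-1})\cdot g\alpha(l)=g'g\,\alpha(l'+l)$. On classifying spaces
it gives the evaluation map
\[
\ev_k\colon B\Lk\times\Fix(X)_{hG}\longrightarrow X_{hG}.
\]
The formula shows that $\ev_{k+1}=\ev_k\circ(B\rho\times1)$. It also shows that
$\ev_k$ is natural in the pair $(G,X)$, that is, for a homomorphism of groups
together with an equivariant map of spaces.

\begin{lemma}\label{fix}
Let $Z(\alpha)\subset G$ denote the centralizer of $\im\alpha$.
\begin{enumerate}
\item There is an equivalence
$\coprod_\alpha(X^{\im\alpha})_{hZ(\alpha)}\to\Fix(X)_{hG}$, natural in $X$, where
$\alpha$ runs over representatives of the conjugacy classes in $\hom(\Z_p^r,G)$.
\item For a subgroup $H\subset G$, the map of pairs $(H,*)\to(G,G/H)$ induces
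equivalences $BH\to(G/H)_{hG}$ and $\Fix(*)_{hH}\to\Fix(G/H)_{hG}$, where
$\Fix(*)$ is formed with respect to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a $G$-map $Y\to G/H$ has fiber $Y_0$ over $eH$, then $Y=G\times_HY_0$, so
$(Y_0)_{hH}\to Y_{hG}$ is an equivalence. For (1), apply this to
$\Fix(X)\to\hom(\Z_p^r,G)$ over each orbit. For (2), apply it to the identity of
$G/H$ and to $\Fix(G/H)\to G/H$, whose fiber is $\hom(\Z_p^r,H)$.
\end{proof}

\subsection{The Algebraic Part}

Put
\[
\cA_G^*(X)=C_t\otimes_{E^0}E^*(X_{hG})
\quad\text{and}\quad
\cB_G^*(X)=C_t\otimes_{L^0}L^*(\Fix(X)_{hG}),
\]
and similarly for pairs. The functor $\Fix$ preserves homotopies, subcomplexes,
and unions and intersections of subcomplexes, and $C_t$ is flat over $E^0$ and
$L^0$. So $\cA_G^*$ and $\cB_G^*$ are cohomology theories on finite $G$-CW pairs.
Define $\Phi_G$ to be the composite
\[
E^*(X_{hG})\xrightarrow{\ \ev_k^*\ }E^0(B\Lk)\otimes_{E^0}E^*(\Fix(X)_{hG})
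\longrightarrow C_t\otimes_{L^0}L^*(\Fix(X)_{hG}).
\]
The first map uses Lemma \ref{cyclic}(2), and the second is induced by $i_k$ and
$E\to L$. Both are multiplicative, are defined for pairs, and commute with
coboundaries. The composite is natural in $(G,X)$, and it is independent of $k$
because $i_{k+1}\rho^*=i_k$. We write
\[
\chi_G\colon\cA_G^*(X)\longrightarrow\cB_G^*(X)
\]
for its $C_t$-linear extension.

\begin{prop}\label{abelian}
If $G$ is abelian, then $\chi_G$ is an isomorphism for $X=*$.
\end{prop}

\begin{proof}
Here $\Fix(*)_{hG}=BG\times\hom(\Lk,G)$. By Lemma \ref{cyclic} both sides are
even periodic, so we may work in degree zero. On the component of $\alpha$, the
map $\ev_k$ is induced by the homomorphism $(l,g)\mapsto g\alpha(l)$. Hence
$\Spec\chi_G$ is the map of schemes over $C_t$
\[
S_0(G)\times\hom(\Lk,G)\longrightarrow S(G),\qquad
(z,\alpha)\longmapsto z+S(\alpha)(\phi),
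\]
where $\phi\in S(\Lk)(C_t)$ is the splitting given by $i_k$. This is a natural map
between functors of $G$ that preserve products, so we may assume that $G=\mu_m$
with $m$ a prime power. If $p\nmid m$, both sides are $\Spec C_t$. Otherwise we
may take $p^k=m$, and the map is the isomorphism $\sigma_\phi$.
\end{proof}

\subsection{The Isomorphism}

Let $V$ be a nonzero finite-dimensional complex representation of $G$. Its
projective space $\PP(V)$ is a closed smooth $G$-manifold, and so is a finite
$G$-CW complex \cite{Illman}.

Recall the projective bundle theorem, a case of the Leray--Hirsch theorem
\cite[Chapter 15]{Switzer}. If $F$ is a complex oriented ring spectrum and $\xi$
is a complex vector bundle of rank $d\ge1$ over a CW complex $B$, then
$F^*(\PP(\xi))$ is free over $F^*(B)$ on $1,c,\ldots,c^{d-1}$, where $c$ is the
Euler class of the tautological line bundle. We need only that
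$F^*(B)\to F^*(\PP(\xi))$ is injective.

\begin{prop}\label{injective}
The projection $X\times\PP(V)\to X$ induces injections on $\cA_G^*$ and on
$\cB_G^*$.
\end{prop}

\begin{proof}
By flatness we may omit the tensor product with $C_t$. The space
$(X\times\PP(V))_{hG}$ is the projective bundle of $(X\times V)_{hG}\to X_{hG}$,
which settles the case of $\cA_G^*$.

For $\cB_G^*$, Lemma \ref{fix}(1) lets us treat one $\alpha$ at a time. The
abelian group $\im\alpha$ has a nonzero simultaneous eigenspace $W\subset V$. The
centralizer $Z(\alpha)$ preserves $W$, and $\PP(W)\subset\PP(V)^{\im\alpha}$. The
composite
\[
\big(X^{\im\alpha}\times\PP(W)\big)_{hZ(\alpha)}\longrightarrow
\big((X\times\PP(V))^{\im\alpha}\big)_{hZ(\alpha)}\longrightarrow
\big(X^{\im\alpha}\big)_{hZ(\alpha)}
\]
is a projective bundle, so it induces an injection on $L^*$. Therefore the second
map does too.
\end{proof}

The next lemma takes the place of descent.

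\begin{lemma}\label{chase}
Let $\chi\colon\cA^*\to\cB^*$ be a map of cohomology theories on finite $G$-CW
complexes, and let $P$ be a finite $G$-CW complex. Suppose that, for every $X$,
the projection $\pi\colon X\times P\to X$ induces injections on $\cA^*$ and
$\cB^*$, and $\chi$ is an isomorphism for $X\times P$. Then $\chi$ is an
isomorphism for every $X$.
\end{lemma}

\begin{proof}
The mapping cone $Y$ of $\pi$ is a finite $G$-CW complex. Its cone point is
fixed, so its reduced cohomology is a natural summand of its cohomology. The long
exact sequences of $\pi$ thus give a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\cA^i(X)\ar[r]^-{\pi^*}\ar[d]^{\chi}
&\cA^i(X\times P)\ar[r]^-{\delta}\ar[d]^{\cong}&\cA^{i+1}(Y)\ar[d]^{\chi}\\
0\ar[r]&\cB^i(X)\ar[r]^-{\pi^*}&\cB^i(X\times P)\ar[r]^-{\delta}&\cB^{i+1}(Y).}
\]
The left square shows that $\chi$ is injective for $X$. Since $X$ was arbitrary,
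$\chi$ is also injective for $Y$.

Now let $b\in\cB^i(X)$, and write $\pi^*b=\chi(w)$ with $w\in\cA^i(X\times P)$.
Then $\chi(\delta w)=\delta\pi^*b=0$, so $\delta w=0$ and $w=\pi^*a$ for some
$a\in\cA^i(X)$. Thus $\pi^*\chi(a)=\pi^*b$, and so $\chi(a)=b$.
\end{proof}

\begin{proof}[Proof of part (3) of the theorem]
We use induction on the order of $G$. By Lemma \ref{fix}(2) and the inductive
hypothesis, $\chi_G$ is an isomorphism for every orbit $G/H$ with $H\ne G$.
Attaching cells and using the five lemma, it is an isomorphism for every finite
$G$-CW complex with no $G$-fixed point.

If $G$ is abelian, Proposition \ref{abelian} supplies the remaining orbit $G/G$,
and attaching cells gives the result for all $X$. This case includes the trivial
group.

If $G$ is not abelian, it has an irreducible representation $V$ of dimension at
least two. No line in $V$ is invariant, so $X\times\PP(V)$ never has a $G$-fixed
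point. By Proposition \ref{injective}, Lemma \ref{chase} applies with $P=\PP(V)$.
\end{proof}

It remains to look at height zero, which gives part (4).

\begin{example}
Let $t=0$. Then $L^0=p^{-1}E^0$, and $\G_0[p^k]$ is the zero section $x=0$. By
Lemma \ref{cosets}, $C_0^k$ is obtained from $E^0(B\Lk)$ by inverting $p$ and the
Euler classes $a^*x$ of the nontrivial characters $a\in\Lk^*$. Hopkins, Kuhn, and
Ravenel define their ring $L(E^*)$ by inverting these Euler classes and taking the
colimit over $k$, and $p$ is a unit in it \cite[Section 6]{hkr}. So $C_0$ is the
degree zero part of their ring.

Since $L$ is rational and $\Fix(X)$ is finite, restriction along
$\Fix(X)\to\Fix(X)_{hG}$ gives
\[
\cB_G^*(X)\cong\big(C_0\otimes_{E^0}E^*(\Fix(X))\big)^G.
\]
The restriction of $\ev_k$ to $B\Lk\times X^{\im\alpha}$ is the map of Borel
constructions induced by $\alpha\colon\Lk\to G$ and $X^{\im\alpha}\subset X$. The
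$\alpha$-component of $\Phi_G$ is therefore
\[
E^*(X_{hG})\longrightarrow E^0(B\Lk)\otimes_{E^0}E^*(X^{\im\alpha})
\xrightarrow{\ i_k\otimes1\ }C_0\otimes_{E^0}E^*(X^{\im\alpha}),
\]
which is the definition of the character map in \cite[Section 6]{hkr}.
\end{example}

\end{document}
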